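\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\title{On the ambient singularities\\ of adjoint foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{mycor}{Corollary}
\newtheorem{mydef}{Definition}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\bM{\mathbf{M}}
\def\fb{\mathfrak{b}}
\def\ninv{\mathrm{ninv}}
\def\inv{\mathrm{inv}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\begin{document}
\maketitle

\begin{abstract}
We prove that every log canonical foliation, and more generally every log canonical adjoint foliated structure, has a crepant model whose ambient pair is $\Q$-factorial and dlt. There is no restriction on the dimension or the rank, and the leaves need not be algebraic. The proof does not use a resolution of the singularities of the foliation. We deduce that, for a parameter $t<1$, the ambient pair of a log canonical (resp.\ klt) structure is log canonical (resp.\ klt) as soon as its log canonical divisor is $\R$-Cartier. For foliations by curves without boundary, we show that the ambient variety of a klt structure is always locally of klt type. We end with examples showing the role of the hypotheses.
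\end{abstract}

\section{Introduction}

This note is about the following problem: how singular can a variety be if it carries a foliation with mild singularities? The question is basic for the minimal model program for foliations, since the classical theory can only be applied on a model with klt singularities. Such models are usually built from a resolution of the singularities of the foliation, and the existence of this resolution is open from dimension four on. We show that it can be dispensed with.

Varieties are complex, normal and quasi-projective, and we follow \cite{KM98} for singularities of pairs. A \emph{distribution} on an $n$-dimensional variety $X$ is a saturated subsheaf $\cF\subset T_X$. It is a \emph{foliation} if it is closed under the Lie bracket. Its canonical divisor is given by $\cO_X(-K_\cF)=\det\cF$, and it induces a distribution $\cF_Y$ on each birational model $Y$. For a prime divisor $E$ over $X$, put $\varepsilon(E)=0$ if the distribution is tangent to $E$ at a general point (then $E$ is called \emph{invariant}), and $\varepsilon(E)=1$ otherwise. Any $\R$-divisor splits accordingly as $\Delta=\Delta^{\inv}+\Delta^{\ninv}$.

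\begin{mydef}
An adjoint foliated structure $(X,\cF,\Delta,\bM,t)$ consists of a foliation $\cF$ on $X$, an $\R$-divisor $\Delta$ with coefficients in $[0,1]$, a b-divisor $\bM$ determined by an $\R$-Cartier divisor, nef over $X$, on some projective birational model of $X$, and a number $t\in[0,1]$, such that
$$K_t:=t(K_\cF+\Delta^{\ninv})+(1-t)(K_X+\Delta)+\bM_X$$
is $\R$-Cartier.
\end{mydef}

This is the notion of \cite{CHL24}, where the boundary is recorded as $B=\Delta^{\ninv}+(1-t)\Delta^{\inv}$. For a projective birational morphism $h:Y\to X$, let $\Delta_Y$ be the strict transform of $\Delta$ plus the reduced exceptional divisor, and define $K_{t,Y}$ by the same formula on $Y$. The \emph{log discrepancies} of the exceptional divisors are given by
\begin{equation}\label{disc}
K_{t,Y}=h^*K_t+\sum_E A_t(E)\,E .
\end{equation}
For $E\subset X$ one puts $A_t(E)=(1-t+t\varepsilon(E))(1-\mult_E\Delta)$. The structure is \emph{log canonical} (lc) if all the $A_t(E)$ are nonnegative. For $t<1$, it is \emph{klt} if they are all positive.

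For $t=1$ and $\bM=0$ we recover foliated pairs. For $t=0$ we recover the generalized pairs of \cite{BZ16}, and we call $(X,\Delta,\bM)$ the \emph{ambient pair}. It is \emph{dlt} if it is lc and if, near the generic point of each lc centre, $(X,\Delta)$ has simple normal crossings (snc) and $\bM$ descends to $X$.

When the leaves are algebraic, the problem was solved by Cascini, Han, Liu, Meng, Spicer, Svaldi and Xie.

\begin{mythm}{\rm(\cite[Theorems 1.9 and 1.10]{CHL24})}\label{known}
Let $(X,\cF,\Delta,\bM,t)$ be lc, with $t<1$ and $\cF$ algebraically integrable. Then it has a crepant model whose ambient pair is $\Q$-factorial and quasi-dlt. If the structure is klt, then $X$ carries a klt pair.
\end{mythm}

Such modifications have recently been constructed for foliations of corank one on threefolds \cite[Theorem 5.2]{Thr26}. For $t=1$, models with klt ambient space are known in corank one on threefolds \cite{CS21} and for algebraically integrable foliations \cite{ACSS21}. All these constructions start from a foliated log resolution. In rank one, Cascini and Spicer use instead the lifting of vector fields to an equivariant resolution \cite[Section 4]{CS20}, \cite{CS25}. Our main result holds in all dimensions and ranks.

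\begin{mythm}\label{main}
Let $(X,\cF,\Delta,\bM,t)$ be an adjoint foliated structure, with $t\in[0,1]$. There is a projective birational morphism $h:Y\to X$ such that
\begin{itemize}
\item[\rm(a)] $Y$ is $\Q$-factorial and klt, and $(Y,\Delta_Y,\bM)$ is dlt;
\item[\rm(b)] $A_t(E)\le0$ for every $h$-exceptional prime divisor $E$.
\end{itemize}
In particular, if the structure is lc, then $K_{t,Y}=h^*K_t$ and $(Y,\cF_Y,\Delta_Y,\bM,t)$ is lc.
\end{mythm}

The case $t=1$, $\Delta=\bM=0$ is worth stating separately.

\begin{mycor}
Let $\cF$ be a log canonical foliation on a normal variety $X$. There is a projective birational morphism $h:Y\to X$, with exceptional divisors $E_i$, such that $(Y,\sum E_i)$ is $\Q$-factorial and dlt and
$$K_{\cF_Y}+\sum\varepsilon(E_i)E_i=h^*K_\cF .$$
\end{mycor}

For $t<1$ we obtain restrictions on $X$ itself.

\begin{mythm}\label{ambient}
Let $(X,\cF,\Delta,\bM,t)$ be an adjoint foliated structure with $t<1$.
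\begin{itemize}
\item[\rm(a)] If it is klt, there is a small projective birational morphism $Y\to X$ such that $(Y,\Delta_Y,\bM)$ is $\Q$-factorial and klt.
\item[\rm(b)] Assume that $K_X+\Delta+\bM_X$ is $\R$-Cartier. If the structure is lc (resp.\ klt), then so is $(X,\cF,\Delta,\bM,s)$ for every $s\in[0,t]$. In particular, so is the ambient pair.
\end{itemize}
\end{mythm}

Thus a $\Q$-factorial variety which carries a klt adjoint foliated structure is klt. In rank one and without boundary, the Cartier hypothesis can be removed.

\begin{mythm}\label{curves}
Let $\cF$ be a foliation of rank one on a variety $X$ of any dimension. Assume that $(X,\cF,0,0,t)$ is klt for some $t<1$. Then every point of $X$ has a neighbourhood which carries a klt pair. In particular, $X$ has rational singularities.
\end{mythm}

The model in Theorem \ref{main} is obtained from the classical minimal model program, which ignores the foliation. The point is to show that it extracts only divisors with $A_t\le0$. This follows from a positivity property of $K_\cF$ along the reduced boundary, which we deduce in section 2 from a theorem of Campana and P\u{a}un. Theorems \ref{main} and \ref{ambient} are proved in section 3; the proofs apply to arbitrary distributions. Theorem \ref{curves} is proved in section 4, by moving valuations along a formal flow. In section 5 we discuss the hypotheses and say what remains open.

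\section{Positivity along a boundary divisor}

An $\R$-Cartier divisor is called \emph{pseudoeffective over $V$}, for a projective surjective morphism to $V$, if it is pseudoeffective on the components of a general fibre. Our aim in this section is the following.

\begin{myprop}\label{pos}
Let $(Y,\Gamma)$ be a $\Q$-factorial dlt pair and $h:Y\to X$ a projective morphism such that $K_Y+\Gamma$ is $h$-nef. Let $S$ be a component of $\lfloor\Gamma\rfloor$. Then, for every distribution $\cF$ on $Y$, the divisor $(K_\cF+\Gamma^{\ninv})|_S$ is pseudoeffective over $h(S)$.
\end{myprop}

We first recall \cite[Theorem 1.3]{CP19}. Let $Z$ be a projective manifold and $\Xi=\sum c_iP_i$ an snc $\Q$-divisor with $0\le c_i\le1$. On a finite cover $\pi:Z'\to Z$ adapted to $\Xi$, the orbifold tangent bundle $\mathcal T\subset\pi^*T_Z$ is generated by the fields $z_i^{c_i}\partial/\partial z_i$. Here $P_i=\{z_i=0\}$ locally, and the exponent is $0$ for the other coordinates. The theorem says that \emph{if $K_Z+\Xi$ is pseudoeffective, then every quotient of $\mathcal T^*$ has nonnegative degree on $\pi^*\gamma$, for every movable curve class $\gamma$ on $Z$.}

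\begin{mylem}\label{cp}
Let $(S,\Xi)$ be an lc pair and $g:S\to V$ a projective surjective morphism such that $K_S+\Xi$ is $g$-nef. Let $\cG$ be a distribution on $S$, and let $L\ge K_\cG+\Xi^{\ninv}$ be an $\R$-Cartier divisor. Then $L$ is pseudoeffective over $V$.
\end{mylem}

\begin{proof}
Consider first a pair $(Z,\Xi)$ as above, with $K_Z+\Xi$ pseudoeffective, and a distribution $\cG$ on $Z$. We compute $\pi^*\cG\cap\mathcal T$ at a general point of $P_i$. If $P_i$ is invariant, then $dz_i(\cG)\subset(z_i)$, so the intersection is $\pi^*\cG$. Otherwise $\cG$ has a basis $v_1,\dots,v_r$ with $dz_i(v_1)=1$ and $dz_i(v_j)=0$ for $j>1$. The intersection is then generated by $z_i^{c_i}v_1,v_2,\dots,v_r$.

By duality, $\mathcal T^*$ has a quotient with first Chern class $\pi^*(K_\cG+\Xi^{\ninv})$. The pseudoeffective cone is dual to the movable cone \cite{BDPP13}, so $K_\cG+\Xi^{\ninv}$ is pseudoeffective. This remains true for real coefficients, by approximating them from above.

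In the situation of the lemma, take a log resolution $\nu:Z\to S$. Let $\Xi_Z$ be the strict transform of $\Xi$ plus the reduced exceptional divisor, and let $F$ be a component of a general fibre of $g\circ\nu$. As $(S,\Xi)$ is lc, $K_F+\Xi_Z|_F$ is pseudoeffective.

The vectors of $\cG_Z$ tangent to the fibres define a distribution $\cG'$ on $F$. The quotient $(\cG_Z|_F)/\cG'$ embeds in the trivial normal bundle of $F$, so $K_{\cG_Z}|_F-K_{\cG'}$ is linearly equivalent to an effective divisor. Moreover, a $\cG_Z$-invariant component of $\Xi_Z$ cuts out a $\cG'$-invariant divisor on $F$. Applying the first step to $\cG'$, we find that $(K_{\cG_Z}+\Xi_Z^{\ninv})|_F$ is pseudoeffective.

Hence $(\nu^*L+E)|_F$ is pseudoeffective for some $\nu$-exceptional divisor $E$. Since $E|_F$ is exceptional over $\nu(F)$, the divisor $L|_{\nu(F)}$ is pseudoeffective.
\end{proof}

Next we need an adjunction inequality. The distribution on $S$ is obtained by restricting a polyvector field, as in \cite{CS25}. What matters here is to compare the resulting different with the classical one.

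\begin{mylem}\label{adj}
Let $(Y,\Gamma)$ be a $\Q$-factorial dlt pair, let $S$ be a component of $\lfloor\Gamma\rfloor$, and write $(K_Y+\Gamma)|_S=K_S+\Xi$ by adjunction. For every distribution $\cF$ on $Y$ there is a distribution $\cG$ on $S$ such that, for suitable choices of the canonical divisors,
$$(K_\cF+\Gamma^{\ninv})|_S\ \ge\ K_\cG+\Xi^{\ninv}.$$
Here $\Xi^{\ninv}$ is taken with respect to $\cG$.
\end{mylem}

\begin{proof}
Let $r$ be the rank of $\cF$. Choose a rational $r$-vector field $\tau$ which generates $\det(\cF\cap T_Y(-\log S))$ at the generic point of $S$, and take $K_\cF=-\dv\tau$. Then $\ord_S\tau=\varepsilon(S)$, so $S$ is not a component of $D:=K_\cF+\varepsilon(S)S$.

Where $Y$ and $S=\{x=0\}$ are smooth, there is an exact sequence
$$0\longrightarrow\cO_S\cdot e\longrightarrow T_Y(-\log S)|_S\longrightarrow T_S\longrightarrow0,\qquad e=x\,\partial/\partial x .$$
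If $e\wedge\tau|_S\ne0$, let $\tau_S$ be the image of $\tau|_S$ in $\bigwedge^rT_S$. Otherwise, define a rational section $\tau_S$ of $\bigwedge^{r-1}T_S$ by $\tau|_S=e\wedge\tau_S$. In both cases $\tau_S$ is nonzero and decomposable. It defines a distribution $\cG$, possibly of rank $0$, with $K_\cG=-\dv\tau_S$.

Write $\Gamma=S+\sum\gamma_j\Gamma_j$. We must show that
$$Q:=\Big(D+\sum_j\varepsilon(\Gamma_j)\gamma_j\Gamma_j\Big)\Big|_S+\dv\tau_S-\Xi^{\ninv}$$
has nonnegative multiplicity along each prime divisor $P\subset S$.

A klt variety has quotient singularities in codimension two \cite[Proposition 9.3]{GKKP11}. So, near a general point of $P$, there is a finite cover $\widetilde Y\to Y$ by a smooth germ, \'etale in codimension one. Denote inverse images by tildes. The pair $(\widetilde Y,\widetilde S)$ is plt, so $\widetilde S$ is normal, hence smooth at a general point of $\widetilde P$.

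Let $m$ be the ramification index of $\widetilde S\to S$ along $\widetilde P$, and put $k_j=\mult_{\widetilde P}(\widetilde\Gamma_j|_{\widetilde S})$. The Hurwitz formula gives
\begin{equation}\label{diff}
m\,\mult_P\Xi=m-1+\sum\gamma_jk_j .
\end{equation}
In particular $\sum\gamma_jk_j\le1$.

On $\widetilde Y$, write $\tau=\phi\,\tau^0$, where $\tau^0$ generates the line bundle $\det(\widetilde\cF\cap T_{\widetilde Y}(-\log\widetilde S))$. Then $\dv\phi=-\widetilde D$. The above construction, applied to $\tau^0$, gives a \emph{holomorphic} polyvector field $\tau^0_S$ on $\widetilde S$, and $\tau_S$ lifts to $\phi|_{\widetilde S}\,\tau^0_S$.

Put $\epsilon=0$ if $P$ is $\cG$-invariant, and $\epsilon=1$ otherwise. As a logarithmic polyvector field along $P$, the field $\tau_S$ has order $\ord_P\tau_S-\epsilon$. Such orders are multiplied by $m$ on $\widetilde S$, so
$$m(\ord_P\tau_S-\epsilon)=\ord_{\widetilde P}\phi|_{\widetilde S}+\ord_{\widetilde P}\tau_S^0-\epsilon .$$
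Together with (\ref{diff}), this gives
$$m\,\mult_PQ=\ord_{\widetilde P}\tau^0_S+\sum_j\varepsilon(\Gamma_j)\gamma_jk_j-\epsilon\sum_j\gamma_jk_j .$$
This is nonnegative if $\epsilon=0$, or if no invariant $\Gamma_j$ contains $P$. In the remaining case it suffices to show that $\tau^0_S$ vanishes along $\widetilde P$, because $\sum\gamma_jk_j\le1$.

Let then $\Gamma_j\supset P$ be invariant, and let $g$ be a reduced equation of $\widetilde\Gamma_j$. The contraction $\iota_{dg}\tau^0$ is divisible by $g$. Since $dg(e)=0$ on $\widetilde S$, it follows, in both cases of the construction, that $\iota_{d\bar g}\tau^0_S$ is divisible by $\bar g=g|_{\widetilde S}$.

At a general point of $\widetilde P=\{y=0\}$, the function $\bar g$ is a unit times $y^{k_j}$, with $k_j>0$. Hence $\iota_{dy}\tau^0_S$ is divisible by $y$. If $\tau^0_S$ did not vanish along $\widetilde P$, this would make $P$ invariant, contrary to $\epsilon=1$.
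\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
The variety $S$ is normal, the pair $(S,\Xi)$ is lc, and $K_S+\Xi$ is nef over $h(S)$. By Lemma \ref{adj}, we can apply Lemma \ref{cp} to $L=(K_\cF+\Gamma^{\ninv})|_S$.
\end{proof}

\section{Proof of theorems \ref{main} and \ref{ambient}}

We use the following known form of the negativity lemma (cf.\ \cite[Lemma 3.3]{Bir12}), and recall its proof.

\begin{mylem}\label{neg}
Let $h:Y\to X$ be projective and birational, with $Y$ $\Q$-factorial, and let $G$ be an exceptional $\R$-divisor. If $G|_S$ is pseudoeffective over $h(S)$ for each component $S$ of $G$, then $G\le0$.
\end{mylem}

\begin{proof}
Write $G=G^+-G^-$, with $G^\pm$ effective and without common component, and suppose $G^+\neq0$. Put $d=\dim h(G^+)\le n-2$. Cut $Y$ by the pullbacks of $d$ general hyperplane sections of $X$ and by $n-2-d$ general very ample divisors.

On the resulting normal surface $T$, the divisor $G^+|_T$ is nonzero and contracted by $h$. It has no common component with $G^-|_T$, so
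$$G\cdot G^+|_T\le(G^+|_T)^2<0 .$$
But each component of $G^+|_T$ is a complete intersection curve in a component of a general fibre of some $S\to h(S)$. So $G$ has nonnegative degree on it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a log resolution $p:W\to X$ of $(X,\Delta)$ on which $\bM$ descends. We may take it to be a composition of blow-ups with centres over a subset of codimension at least two. There is then an exceptional divisor $\Sigma\ge0$ such that $-\Sigma$ is $p$-ample. Fix $\delta>0$ such that
\begin{equation}\label{delta}
\delta\mult_E\Sigma<A_t(E)\quad\text{for every $p$-exceptional $E$ with $A_t(E)>0$.}
\end{equation}

The divisor $\bM_W-\delta\Sigma$ is $p$-ample. Choose a general effective divisor
$$\Theta\sim_{\R,X}\bM_W-\delta\Sigma$$
with small coefficients, so that $\Delta_W+\Theta$ is an snc boundary with round-down $\lfloor\Delta_W\rfloor$. As $\Theta$ is $p$-ample, this boundary is $\R$-linearly equivalent over $X$ to a klt one. By \cite[Corollary 1.4.2]{BCHM10}, a $(K_W+\Delta_W+\Theta)$-minimal model program over $X$ with scaling terminates. Its output is a projective birational morphism $h:Y\to X$ and a $\Q$-factorial dlt pair
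$$(Y,\Gamma),\qquad\Gamma=\Delta_Y+\Theta_Y,$$
such that $K_Y+\Gamma$ is $h$-nef. In particular $Y$ is klt.

We prove (a). Let $u:V\to W$ and $q:V\to Y$ be a common resolution, and put $H=-\delta\Sigma$. Then
$$q^*\Theta_Y-u^*\Theta=(q^*\bM_Y-\bM_V)+(q^*H_Y-u^*H).$$
Both terms on the right are effective by the usual negativity lemma, so $q^*\bM_Y-\bM_V\le q^*\Theta_Y$. Hence the log discrepancies of $(Y,\Delta_Y,\bM)$ are at least those of $(Y,\Gamma)$. Thus $(Y,\Delta_Y,\bM)$ is lc, and its lc centres are lc centres of $(Y,\Gamma)$. The map $Y\dashrightarrow W$ is an isomorphism at their generic points, because each step of the program strictly increases the discrepancies over the locus that it modifies. This gives (a).

For (b), consider the exceptional divisor
$$G=\sum_E\big(A_t(E)-\delta\mult_E\Sigma\big)E$$
on $Y$. By (\ref{disc}) and the choice of $\Theta$,
$$G\ \sim_{\R,X}\ t\,(K_{\cF_Y}+\Gamma^{\ninv})+(1-t)(K_Y+\Gamma)+t\,\Theta_Y^{\inv}.$$
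Let $S$ be an $h$-exceptional prime divisor. It is a component of $\lfloor\Gamma\rfloor$, so the first term restricts to a divisor on $S$ which is pseudoeffective over $h(S)$, by Proposition \ref{pos}. The second term is $h$-nef. The third is effective and does not contain $S$.

Lemma \ref{neg} therefore gives $G\le0$. By (\ref{delta}), no $h$-exceptional divisor has $A_t(E)>0$. The last assertion of the theorem follows from (\ref{disc}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ambient}]
Suppose that the structure is klt. Then $\lfloor\Delta\rfloor=0$, and the morphism $h$ constructed above has no exceptional divisor. So $\lfloor\Gamma\rfloor=0$ and $(Y,\Gamma)$ is klt. Hence $(Y,\Delta_Y,\bM)$ is klt, which is (a).

For (b), we may assume $t>0$. Then $K_s$ is $\R$-Cartier for all $s\in[0,1]$, and $A_s=sA_1+(1-s)A_0$. The construction of $h$ depends on $t$ only through (\ref{delta}). Choose $\delta$ so that (\ref{delta}) holds for each of the parameters $0$, $t$ and $1$. Every $h$-exceptional divisor then satisfies
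$$A_0(E)\le0,\qquad A_1(E)\le0,\qquad tA_1(E)+(1-t)A_0(E)\ge0 .$$
As $t<1$, this forces $A_0(E)=0$. So $h$ is crepant for the ambient pair, which is therefore lc. In the klt case it is klt by (a). The statement for $s\in[0,t]$ follows, since $A_s$ is a convex combination of $A_0$ and $A_t$.
\end{proof}

\section{Foliations by curves}

We now prove Theorem \ref{curves}. Put $N=K_\cF-K_X$, so that $K_t=K_X+tN$. If $t=0$ or $t\notin\Q$, then $K_X$ is $\Q$-Cartier and Theorem \ref{ambient} applies. So let $t=b/a$, with $0<b<a$ coprime integers. Shrinking $X$, we assume that it is affine and that $aK_X+bN\sim_\Q0$.

For a nonzero rational $p$-form $\beta$ and a prime divisor $E$ over $X$, let $\ell_E(\beta)$ be the order of $\beta$ along $E$ as a section of $\Omega^p(\log E)$. Let $\Omega$ be a rational $n$-form and $\alpha$ a rational $(n-1)$-form with kernel $\cF$. On every model we can take $K=\dv\Omega$ and $N=-\dv\alpha$. Moreover,
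$$\ell_E(\Omega)=\ord_E\Omega+1,\qquad\ell_E(\alpha)=\ord_E\alpha+1-\varepsilon(E).$$
With $K_t=\dv_X\Omega-t\dv_X\alpha$, this gives
$$A_t(E)=\ell_E(\Omega)-t\,\ell_E(\alpha)-\ord_EK_t .$$

Under a finite cover which is \'etale in codimension one, the three terms on the right are multiplied by the ramification index. So the structure remains klt on the cyclic cover on which $aK_X+bN$ becomes principal. A klt boundary on that cover can be averaged over the Galois group, and it then descends to $X$ \cite[Proposition 5.20]{KM98}. We may therefore assume $aK_X+bN\sim0$.

As $a$ and $b$ are coprime, there is a Weil divisor $L$ with $N\sim aL$ and $K_X\sim-bL$. We can take $L\le0$, since $X$ is affine. Choose the forms so that $\dv_X\Omega=-bL$ and $\dv_X\alpha=-aL$. Then
\begin{equation}\label{At}
A_t(E)=\ell_E(\Omega)-t\,\ell_E(\alpha).
\end{equation}

The ideals $I_m=H^0(X,mL)\subset\cO(X)$ are the symbolic powers of $I_1$. For a valuation $v$ centred on $X$, put
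$$\sigma(v)=\inf_m v(I_m)/m,$$
and write $\sigma(E)$ when $v=\ord_E$.

Let $J$ be the Jacobian ideal of $X$. The theorem of Hochster and Huneke \cite{HH02}, for an ideal whose associated primes have height one, states that $J^{k+1}I_{mk}\subset I_m^k$ for all $m,k\ge1$. Fix a nonzero $f\in J\cdot I_1$. Letting $k\to\infty$, we obtain
\begin{equation}\label{HH}
m\sigma(v)\le v(I_m)\le m\sigma(v)+v(f).
\end{equation}

For $c\ge0$, consider the property
$$(H_c)\qquad\ell_E(\Omega)-b\,\sigma(E)\ge-c\ord_Ef\quad\text{for all prime divisors $E$ over $X$.}$$
It holds for large $c$. Indeed $\sigma(E)\le\ord_Ef$, and $\Omega$ times a large power of $f$ is regular on a resolution of $X$. The main step is to transfer this bound from $\Omega$ to $\alpha$.

\begin{myprop}\label{flow}
If $(H_c)$ holds, then $\ell_E(\alpha)-a\,\sigma(E)\ge-c\ord_Ef$ for all prime divisors $E$ over $X$.
\end{myprop}

\begin{proof}
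Let $T$ be a variable. Consider the ring $R=\bigoplus_{m\ge0}I_mT^m$, which is not assumed to be finitely generated. Its fraction field is $\mathbb K=\C(X)(T)$. Define an $(n+1)$-form $\widehat\Omega$ and a derivation $\xi$ of $\mathbb K$ by
$$\widehat\Omega=T^b\,\Omega\wedge d\log T,\qquad\iota_\xi\widehat\Omega=d(T^a\alpha).$$
By Cartan's formula, $\xi$ preserves $\widehat\Omega$.

\medskip\noindent\emph{Step 1: $\xi(R)\subset R$.} Consider a smooth open subset of $X$ where $L=\dv g$, and put $y=T/g$. There $R$ localizes to $\cO[y]$. We have $\widehat\Omega=y^b\,\Omega_1\wedge d\log y$ and $T^a\alpha=y^a\alpha_1$, where $\Omega_1$ is a regular volume form and $\alpha_1$ is regular. Hence
$$\xi=y^{a-b}(\xi_1+\phi\,y\,\partial/\partial y)$$
for a regular vector field $\xi_1$ and a regular function $\phi$. This preserves $\cO[y]$. The claim follows since $X$ is normal.

\medskip\noindent\emph{Step 2. Let $c'>c$, and let $w$ be a real valuation of $\mathbb K$ which is nonnegative on $R$. Then there are $x_1,\dots,x_n,\psi\in\mathbb K^*$ such that}
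\begin{equation}\label{psi}
\widehat\Omega=\psi\;d\log x_1\wedge\dots\wedge d\log x_n\wedge d\log T,\qquad w(\psi)\ge-c'w(f).
\end{equation}

Choose $m\ge b/(c'-c)$, and a log resolution $W\to X$ of $I_m$, $f$ and $\Omega$. The restriction of $w$ to $\C(X)$ has a centre on $W$. At a closed point of this centre, take $u\in I_m$ which generates $I_m\cO_W$. Take coordinates $x_i$ there such that $u$, $f$ and the function $\psi_0$ defined by
$$\Omega=\psi_0\,d\log x_1\wedge\dots\wedge d\log x_n$$
are monomials times units.

By $(H_c)$ and (\ref{HH}), along each divisor $\{x_i=0\}$ we have
$$\ord\psi_0\ge\tfrac bm\ord u-c'\ord f .$$
Since $w(x_i)\ge0$ and $w$ vanishes on units, the same inequality holds for $w$. Finally $w(uT^m)\ge0$, so $\psi=T^b\psi_0$ satisfies (\ref{psi}).

\medskip\noindent\emph{Step 3: the flow.} Fix $E$ and $s>0$. The formula
$$v\Big(\sum u_mT^m\Big)=\min_m\big(\ord_Eu_m-m\sigma(E)\big)$$
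defines a valuation of $\mathbb K$ which is nonnegative on $R$. Let $\mathcal A\subset\mathbb K[[z]]$ be the ring of series $\sum g_jz^j$ such that the $v(g_j)$ are bounded below. It carries the Gauss valuation
$$\tilde v\Big(\sum g_jz^j\Big)=\min_j\big(v(g_j)+js\big),$$
which extends to its fraction field.

The formal flow $\Phi=\exp(z\xi):\mathbb K\to\mathbb K[[z]]$ is a ring homomorphism. It maps $R$ into $\mathcal A$ by Step 1. So $w=\tilde v\circ\Phi$ is a valuation of $\mathbb K$, and
$$0\le w(g)\le v(g)\qquad(g\in R).$$

Choose \'etale coordinates $e_1,\dots,e_n$ at the generic point of $E=\{e_1=0\}$, with $e_2,\dots,e_n$ units. Define the order of a form as the minimum of $\tilde v$ on its coefficients in the basis built from $d\log e_i$, $d\log T$ and $d\log z$. The dual derivations $e_i\partial/\partial e_i$, $T\partial/\partial T$ and $z\partial/\partial z$ do not decrease $\tilde v$. Therefore $d\log\Phi(g)$ has nonnegative order for each $g\in\mathbb K^*$.

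Apply $\Phi$ to (\ref{psi}). It follows that $\Phi^*\widehat\Omega$ has order at least
$$w(\psi)\ge-c'w(f)\ge-c'\ord_Ef .$$
On the other hand, $\xi$ preserves $\widehat\Omega$, so
$$\Phi^*\widehat\Omega=\widehat\Omega+dz\wedge\iota_\xi\widehat\Omega
=\widehat\Omega+zT^a\,d\log z\wedge(a\,d\log T\wedge\alpha+d\alpha).$$
The terms containing $d\log z\wedge d\log T$ show that its order is at most $s-a\sigma(E)+\ell_E(\alpha)$. We conclude by letting $s\to0$ and $c'\to c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
If $(H_c)$ holds, then (\ref{At}) and Proposition \ref{flow} give
$$\ell_E(\Omega)-b\sigma(E)=A_t(E)+t\big(\ell_E(\alpha)-a\sigma(E)\big)\ge A_t(E)-tc\ord_Ef .$$
As $A_t\ge0$, this implies $(H_{tc})$. Since $t<1$, iteration yields
\begin{equation}\label{ineq}
\ell_E(\Omega)-b\,\sigma(E)\ge A_t(E)>0\qquad\text{for all }E.
\end{equation}

We extend this positivity to a nontrivial quasi-monomial valuation $v$ centred on $X$. On a suitable snc model, $v=v_{\lambda_0}$ is monomial with positive weights $\lambda_0$ which are linearly independent over $\Q$ \cite[Section 3]{JM12}. For weights $\lambda$, define $\ell_\lambda(\beta)$ as the minimum of $v_\lambda$ on the coefficients of $\beta$ in a logarithmic basis. If $\lambda$ is a primitive integer vector, then $v_\lambda=\ord_E$ and $\ell_\lambda=\ell_E$ for some $E$.

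By the independence of the weights, $\ell_\lambda(\Omega)-t\ell_\lambda(\alpha)$ is linear near $\lambda_0$. It is positive at the rational points, hence positive at $\lambda_0$. The function $\sigma(v_\lambda)$ is continuous by (\ref{HH}). Thus (\ref{ineq}) gives
\begin{equation}\label{qm}
\ell_{\lambda_0}(\Omega)-b\,\sigma(v)>0 .
\end{equation}

Let $Y\to X$ be the small $\Q$-factorial klt model of Theorem \ref{ambient}(a). Choose $k\ge1$ such that $kL_Y$ is Cartier, and let $\fb_j$ be the base ideal of $|jkL_Y|$. As $K_Y=-bL_Y$, the left side of (\ref{qm}) equals
$$A_Y(v)-\tfrac bk\,v(\fb_\bullet),$$
where $A_Y$ is the usual log discrepancy.

By \cite[Theorem 1.1]{Xu20}, the log canonical threshold of a graded sequence of ideals on a klt variety, if finite, is computed by a quasi-monomial valuation. Hence
$$\sup_j\,j\lct(Y;\fb_j)=\lct(Y;\fb_\bullet)>b/k .$$
For $j$ large and divisible, and $D\in|jkL_Y|$ general, the pair $(Y,\frac b{jk}D)$ is therefore klt. Its log canonical divisor is $\Q$-linearly trivial. So it is the crepant pullback of its image in $X$, which is the required klt pair.
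\end{proof}

\section{On the optimality of the statements}

The assumption $t<1$ is necessary in Theorems \ref{ambient} and \ref{curves}. Let $X\subset\C^3$ be the cone over a smooth plane curve of degree $d\ge4$, and let $\cF$ be generated by the Euler field $\xi$. For a divisor $E$ over $X$, the number $A_1(E)$ is minus the order of $\xi$ as a logarithmic vector field along $E$. This order is at most $0$, because $\xi(x)=x$ for each coordinate $x$. So $\cF$ is lc. But the exceptional curve of the blow-up of the vertex has $A_0=3-d<0$, and $X$ is not lc. This blow-up is a model as in Theorem \ref{main}.

In Proposition \ref{pos}, one cannot take for $S$ an arbitrary prime divisor. Let $h:Y\to\C^2/\{\pm1\}$ be the minimal resolution, $S$ its exceptional curve, and $\cF$ the foliation induced by $\partial/\partial x$. Then $K_Y$ is $h$-trivial, while $K_{\cF_Y}=h^*K_\cF+\frac12S$ has degree $-1$ on $S$.

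Finally, there are two things that we do not prove. First, Theorem \ref{main} does not improve the singularities of the foliation. If the structure is not lc, we do not claim that the induced structure on $Y$ is lc. In the lc case, we do not claim that all its lc places are lc places of the ambient pair. Second, we obtain the last assertion of Theorem \ref{known} for general foliations only in the cases covered by Theorems \ref{ambient}(b) and \ref{curves}. In the other cases we know that $X$ has a small klt modification, and we leave open whether $X$ itself carries a klt pair.

\end{document}
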